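\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\rt}{r_{<}}
\newcommand{\chit}{\chi_{<}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}

\title{Ordered matchings versus triangles: a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an ordered matching $M$, let $\rt(K_3,M)$ be the ordered Ramsey number
of a triangle versus $M$. Chen, Lin and You recently showed that almost all
$n$-vertex ordered matchings $M$ of interval chromatic number two have
\[
   \rt(K_3,M)=\Omega\left(\frac{n^{4/3}}{(\log n)^{1/3}}\right).
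\]
Their argument rests on a semi-random construction of Guo and Warnke and on
Br\`egman's inequality. We give a short proof that needs neither, and quotes
nothing beyond Chernoff's bound. We build the triangle-free graph directly
from two random blow-ups, and we represent the matching by independent
points in a square.
\end{abstract}

\section{Introduction}

A graph whose vertices are linearly ordered is called an \emph{ordered
graph}, and copies of such a graph must respect the order. The
\emph{ordered Ramsey number} $\rt(G,H)$ is the smallest $N$ for which every
$2$-coloring of the pairs of $[N]=\{1,\dots,N\}$ has a copy of $G$ in
color~$1$ or a copy of $H$ in color~$2$. The \emph{interval chromatic
number} $\chit(G)$ is the smallest number of independent intervals needed to
cover $V(G)$. By a matching we always mean a perfect matching.

These numbers have their roots in a paper of Erd\H{o}s and
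Szekeres~\cite{ES}. The general theory is due to Balko, Cibulka, Kr\'al and
Kyn\v{c}l~\cite{BCKK} and to Conlon, Fox, Lee and Sudakov~\cite{CFLS}. The
latter authors found $n$-vertex ordered matchings with
$\rt(K_3,M)=\Omega((n/\log n)^{4/3})$. They also asked whether the upper
bound $O(n^2/\log n)$, inherited from complete graphs~\cite{AKS}, can be
lowered by a power of $n$.

The matchings on $n=2m$ vertices with $\chit(M)=2$ are those of the form
\[
   M_\pi=\{\{i,m+\pi(i)\}:i\in[m]\},
\]
where $\pi$ is a permutation of $[m]$. For uniformly random $\pi$,
Rohatgi~\cite{Ro} proved that $\rt(K_3,M_\pi)=O(n^{24/13})$ asymptotically
almost surely (a.a.s.). Balko and Poljak~\cite{BP} placed this number between
$\Omega((n/\log n)^{5/4})$ and $O(n^{7/4})$, and asked for its order of
growth. The best lower bound to date is the following.

\begin{theorem}[Chen, Lin and You~\cite{CLY}]\label{thm:main}
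For even $n$, let $M$ be chosen uniformly among the $n$-vertex ordered
matchings with $\chit(M)=2$. Then a.a.s.
\[
   \rt(K_3,M)\ge c\,\frac{n^{4/3}}{(\log n)^{1/3}},
\]
where $c>0$ is an absolute constant.
\end{theorem}

The proof in~\cite{CLY} blows up a pseudorandom triangle-free graph. That
graph is quoted from Guo and Warnke~\cite{GW}, who obtain it by refining
Kim's semi-random method~\cite{Kim}. Copies of $M$ are then excluded by a
weighted density estimate and Br\`egman's bound for
permanents~\cite{Bregman}. Here we prove Theorem~\ref{thm:main} from first
principles, including the existence of the graph.

We keep the blow-up coloring, which comes from~\cite{CFLS}, and the idea
from~\cite{CLY} of recording an embedding only on a coarse grid. There are
two simplifications. First, we generate $\pi$ from $m$ independent points in
the unit square, as Hammersley did~\cite{Ham}. A region of area $\alpha$ is
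missed with probability exactly $(1-\alpha)^m$, so the embedding argument
takes half a page and involves no permanents. Second, we replace the
semi-random process by the one-step construction of Hefty, Horn, King and
Pfender~\cite{HHKP}. Our analysis follows the outline that Harris, Hefty,
Horn, King and Pfender~\cite{HHHKP} use for independent sets: large
projections, few closed pairs, and exposure of the edges in order. We add
a one-case bound on closed pairs (Lemma~\ref{lem:closed}) and a union bound
over ``test pairs'' (Claim~\ref{clm:test}), which gives many edges between
\emph{two} sets.

\medskip

Section~\ref{sec:prelim} constructs the triangle-free graph, and
Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm and $\ln$ for the natural one.
Chernoff's bound~\cite[Theorem~2.1]{JLR} says that a binomial variable $Z$
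with mean $\mu$ satisfies $\bbP(Z\le\mu/2)\le e^{-\mu/8}$ and
$\bbP(Z\ge2\mu)\le e^{-\mu/3}$.

The \emph{density} of a relation $R$ between two lists $(a_1,\dots,a_u)$ and
$(b_1,\dots,b_w)$ is the proportion of pairs $(i,j)$ with $(a_i,b_j)\in R$.
Sets are treated as lists without repetition, and need not be disjoint. For a
graph $F$, let $e_F(X,Y)$ count the adjacent pairs in $X\times Y$. A list of
length $u$ is \emph{$\ell$-spread} if no value occurs in it more than $u/\ell$
times. The first lemma is the standard decomposition into flat
distributions (see~\cite{CG}).

\begin{lemma}\label{lem:spread}
The density of a relation between two $\ell$-spread lists is an average of
its densities between pairs of $\ell$-element sets.
\end{lemma}

\begin{proof}
Given an $\ell$-spread list of length $u$, replace each entry by $\ell$
copies and put equal entries next to each other. This changes no density.
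Each value now fills at most $u$ consecutive positions, so the residue classes
of positions modulo $u$ split the list into $\ell$-element sets. Do this to
both lists.
\end{proof}

For the rest of the paper, $h$ is a large power of $4$, and
\begin{equation}\label{eq:par}
   t=\log h,\qquad B=ht,\qquad s=16\sqrt h,\qquad
   q=\frac1{16s},\qquad k=2^{13}st,\qquad \delta=\frac{t}{4k}.
\end{equation}
Our graph will have vertex set $[B]$. It is made of two random graphs on
$[h]$, pulled back along the two maps of the next lemma. Similar statements
appear in~\cite{HHHKP,MSV}.

\begin{lemma}\label{lem:maps}
There are maps $f_1,f_2\colon[B]\to[h]$, with all fibers of size $t$, such
that every $k$-set $Y\subseteq[B]$ has $|f_1(Y)|\ge k/8$ or $|f_2(Y)|\ge k/8$.
\end{lemma}

\begin{proof}
Fix $f_1$ and let $f_2=f_1\circ\sigma$, where $\sigma$ is a uniformly random
permutation of $[B]$. If the conclusion fails, there are $(k/8)$-sets
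$A_1,A_2\subseteq[h]$ and a $k$-set $Y\subseteq f_1^{-1}(A_1)$ with
$f_2(Y)\subseteq A_2$. There are at most $h^{k/4}2^{tk/8}=h^{3k/8}$ choices of
$(A_1,A_2,Y)$, and for each of them the last inclusion has probability at
most $(k/h)^k$. The failure probability is thus at most
$(k/h^{5/8})^k=o(1)$.
\end{proof}

A pair $(a,b)$ of vertices of a graph is \emph{closed} if $a=b$ or if $a$ and
$b$ have a common neighbor. Otherwise it is \emph{open}.

\begin{lemma}\label{lem:closed}
In the random graph $G(h,q)$, a.a.s.\ the closed pairs have density at most
$1/4$ between any two $s$-sets.
\end{lemma}

\begin{proof}
Put $\Delta=2qh=\sqrt h/128$ and $\lambda=(\ln\Delta)/\Delta$. By Chernoff's
bound, a.a.s.\ all degrees are at most $\Delta$. Fix an $s$-set $A$, and let
$Z_v$ count the neighbors of $v$ in $A$ that are smaller than $v$. The
variables $Z_1,\dots,Z_h$ are independent. For $1\le j\le\Delta$, convexity
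gives $e^{\lambda j}=\Delta^{j/\Delta}\le1+j\le2j$, and so
\[
   \bbP(Z_v=j)\,e^{\lambda j^2}
   \le\left(\frac{esq}{j}\right)^{j}(2j)^j\le2^{-j}.
\]
Since $e^x\le1+xe^x$, it follows that
\[
   \bbE\bigl[e^{\lambda Z_v^2}\mathbf 1_{\{Z_v\le\Delta\}}\bigr]
   \le1+\lambda\sum_{j\ge1}j^22^{-j}=1+6\lambda\le e^{6\lambda}.
\]
By Markov's inequality, the probability that all $Z_v\le\Delta$ and
$\sum_vZ_v^2\ge7h$ is at most $e^{-\lambda h}=\Delta^{-8s}=o(h^{-s})$. The same
holds for the neighbors larger than $v$. Hence a.a.s.\ every $s$-set $A$ has
$\sum_v|N(v)\cap A|^2\le28h$. By Cauchy--Schwarz, the number of closed pairs
between two $s$-sets $A,A'$ is then at most
\[
   s+\sum_v|N(v)\cap A|\,|N(v)\cap A'|\le s+28h\le s^2/4.\qedhere
\]
\end{proof}

We can now construct the graph. Up to constants, and for our values of $B$,
the next statement is the case of the Guo--Warnke theorem quoted
in~\cite{CLY}.

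\begin{proposition}\label{prop:graph}
There is a triangle-free graph $F$ on $[B]$ whose edges have density at least
$\delta$ between any two $2k$-sets.
\end{proposition}

\begin{proof}
Take $f_1,f_2$ from Lemma~\ref{lem:maps}, and let $H_1,H_2$ be independent
copies of $G(h,q)$. Fix an order on the $2$-subsets of $[h]$, and obtain
$H_i'$ from $H_i$ by deleting the last edge of every triangle. For
$x,y\in[B]$, call $(x,y)$ \emph{$i$-open} if $(f_i(x),f_i(y))$ is open in
$H_i$. For $i\in\{1,2\}$, call $xy$ an \emph{edge of type $i$} if
\[
   f_i(x)f_i(y)\in E(H_i')\qquad\text{and}\qquad
   (x,y)\text{ is $(3-i)$-open}.
\]
Let $F$ consist of all edges of either type. In a triangle $xyz$ of $F$, two
edges, say $zx$ and $zy$, would share a type $i$. Then $(x,y)$ is not
$i$-open, so $xy$ must also have type $i$. This gives a triangle in $H_i'$,
which is impossible. Thus $F$ is triangle-free.

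Call a subset of $[B]$ \emph{scattered} if both $f_1$ and $f_2$ are injective
on it. For $r\ge s$, a \emph{test pair of order $r$} is a pair $(X,Y)$ of
subsets of $[B]$ such that
\begin{itemize}
\item $X$ is scattered and $|X|=r$;
\item $|Y|=k/8$, and at least one of $f_1,f_2$ is injective on $Y$;
\item $Y$ is covered by $r$ fibers of $f_1$ together with $r$ fibers of $f_2$.
\end{itemize}
The last condition makes $Y$ about as cheap to specify as $X$, even when $Y$
is much larger.

\begin{claim}\label{clm:test}
A.a.s.\ every test pair satisfies $e_F(X,Y)>t|X|$.
\end{claim}

\begin{proof}
Let $\mathcal G$ be the event that both $H_1$ and $H_2$ satisfy the conclusion
of Lemma~\ref{lem:closed}. Fix a test pair $(X,Y)$ of order $r$, with $f_i$
injective on $Y$. Reveal $H_{3-i}$, and then reveal the pairs of $H_i$ in the
fixed order. A pair $ab$ is a \emph{trial} if
$\{a,b\}=\{f_i(x),f_i(y)\}$ for some $(3-i)$-open $(x,y)\in X\times Y$, and the
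earlier edges of $H_i$ give $a$ and $b$ no common neighbor. A trial
\emph{succeeds} if it is an edge of $H_i$. We know whether a pair is a trial
before revealing it, so each trial succeeds with probability $q$ given the
past. A successful trial lies in $H_i'$ and yields an edge $xy$ of type $i$.
Hence there are at most $e_F(X,Y)$ successes.

For $j=1,2$, the lists $(f_j(x))_{x\in X}$ and $(f_j(y))_{y\in Y}$ are
$s$-spread, because $r\ge s$ and $|Y|\ge st$. So if $\mathcal G$ holds, then by
Lemma~\ref{lem:spread} at least half of the pairs in $X\times Y$ are both
$1$-open and $2$-open. Each of these gives a trial, and at most two give the
same trial, since $f_i$ is injective on $X$ and on $Y$. Thus $\mathcal G$
implies that there are at least $T=rk/32$ trials.

Let $S$ count the successes among the first $T$ trials, adding independent
dummy trials if there are fewer than $T$. Then $S$ is binomial with mean
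$qT=16rt$, and
\[
   \bbP\bigl(\mathcal G\text{ and }e_F(X,Y)\le rt\bigr)
   \le\bbP(S\le rt)\le2^{rt}\,\bbE\,2^{-S}
   =2^{rt}(1-q/2)^T\le2^{-7rt}.
\]
Choosing $X$, then the $2r$ fibers, and then $Y$ inside their union shows that
there are at most $B^rh^{2r}2^{2rt}\le2^{6rt}$ test pairs of order $r$. The
claim follows, since $\sum_{r\ge s}2^{-rt}=o(1)$ and $\mathcal G$ holds a.a.s.
\end{proof}

Fix an outcome as in the claim, and suppose that two $2k$-sets $P,Q$ have
$e_F(P,Q)<\delta(2k)^2=kt$. Fewer than $k$ vertices of either set have more
than $t$ neighbors in the other. So there are $k$-sets $P'\subseteq P$ and
$Q'\subseteq Q$ containing no such vertex.

Let $X$ be a largest scattered set that is contained in $P'$ or in $Q'$. By
symmetry we may assume $X\subseteq P'$. Put $r=|X|$. A maximal scattered
subset of $Q'$ has at most $r$ elements, and by maximality the fibers through
these elements cover $Q'$. In particular $k\le2rt$, so $r\ge s$. By
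Lemma~\ref{lem:maps}, one of $f_1,f_2$ is injective on some $(k/8)$-set
$Y\subseteq Q'$. Now $(X,Y)$ is a test pair with $e_F(X,Y)\le t|X|$, a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $n=2m$, and let $h$ be the largest power of $4$ with
$h^{3/2}\log h\le2^{-24}m$. Then $h=\Theta((m/\log m)^{2/3})$. Since
$\delta=2^{-19}/\sqrt h$ by~\eqref{eq:par}, we also have $\delta m\ge32B$. Set
\[
   L=\left\lfloor\frac m{8k}\right\rfloor,\qquad
   N=BL=\Theta\bigl(m\sqrt h\bigr)
    =\Theta\left(\frac{n^{4/3}}{(\log n)^{1/3}}\right).
\]
Take $F$ from Proposition~\ref{prop:graph} and cut $[N]$ into intervals
$V_1<\dots<V_B$ of length $L$. Give color~$1$ to all pairs between $V_a$ and
$V_b$ whenever $ab\in E(F)$, and color~$2$ to the other pairs. As $F$ has no
triangle, neither does color~$1$.

\begin{proposition}\label{prop:matching}
If $\pi$ is uniformly random, then a.a.s.\ there is no copy of $M_\pi$ in
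color~$2$.
\end{proposition}

\begin{proof}
Choose $m$ independent uniform points in $[0,1]^2$. Let the point that is
$i$th from the left and $j$th from the bottom represent the edge $\{i,m+j\}$.
These edges form $M_\pi$ for a uniformly random $\pi$. Divide the square into
$2B$ equal columns and $2B$ equal rows. By Chernoff's bound, with probability
at least $1-4Be^{-m/(16B)}=1-o(1)$,
\begin{equation}\label{eq:strips}
   \text{every column and every row contains at least $m/(4B)$ points.}
\end{equation}

A \emph{pattern} consists of columns $C_1<\dots<C_B$, rows $R_1<\dots<R_B$,
and two nondecreasing $2k$-spread lists $(a_1,\dots,a_B)$ and
$(b_1,\dots,b_B)$ with entries in $[B]$. Each of these four items has at most
$\binom{2B}{B}\le4^B$ choices. The \emph{region} of the pattern is the union
of the cells $C_i\cap R_j$ with $a_ib_j\in E(F)$. By
Proposition~\ref{prop:graph} and Lemma~\ref{lem:spread}, it has at least
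$\delta B^2$ cells, and hence area at least $\delta/4$. Since
$2^{8B}(1-\delta/4)^m\le2^{8B}e^{-8B}=o(1)$, a.a.s.
\begin{equation}\label{eq:regions}
   \text{the region of every pattern contains a point.}
\end{equation}

Assume \eqref{eq:strips} and~\eqref{eq:regions}, and let
$\phi\colon[2m]\to[N]$ be strictly increasing. Label a point $(a,b)$ if $\phi$
sends the left end of its edge into $V_a$ and the right end into $V_b$. From
left to right the first label never decreases, so it changes at most $B-1$
times. Hence there are columns $C_1<\dots<C_B$ on each of which it is
constant, with values $a_1\le\dots\le a_B$. At most $L$ points share a first
label, so by~\eqref{eq:strips} each value occurs in this list at most
$4BL/m\le B/(2k)$ times. In the same way, the second label gives $B$ rows and
a nondecreasing $2k$-spread list $(b_1,\dots,b_B)$.

We have found a pattern. By~\eqref{eq:regions}, some point has a label
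$(a_i,b_j)$ with $a_ib_j\in E(F)$, and $\phi$ maps the edge it represents to a
pair of color~$1$.
\end{proof}

Therefore a.a.s.\ $\rt(K_3,M_\pi)>N$, and Theorem~\ref{thm:main} follows.

\bigskip\noindent
\textbf{Concluding remarks.}
Lemma~\ref{lem:spread} and Section~\ref{sec:main} together take the place of
the whole argument of~\cite{CLY}. The rest of Section~\ref{sec:prelim} proves
the result on triangle-free graphs that is only quoted there. Taking the two
sets in Proposition~\ref{prop:graph} to be equal also recovers Kim's
bound $r(K_3,K_\ell)=\Omega(\ell^2/\log\ell)$~\cite{Kim}. We have not
improved the order of the bound in Theorem~\ref{thm:main}, and the question
of Balko and Poljak is still open.

\bigskip\noindent
\textbf{Declaration on the use of AI.}
This note, including its proofs, was written by an AI system.

\end{document}
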